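\documentclass{amsart}
\usepackage{a4wide,amssymb,hyperref}

\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IT}{\mathbb T}
\newcommand{\II}{\mathbb I}
\newcommand{\w}{\omega}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\face}[1]{\langle #1\rangle}
\newcommand{\res}{{\restriction}}
\newcommand{\Ra}{\Rightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Borel isomorphisms of uncountable products]{Borel isomorphisms of uncountable products\\ and of compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Borel isomorphism, Tychonoff cube, Cantor cube, uncountable product, compact group, automatic continuity, L space}
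\subjclass{54H05, 28A05, 54B10, 22C05, 03E02}

\begin{document}
\begin{abstract}
We show that for an uncountable cardinal $\kappa$ the Tychonoff cube $[0,1]^\kappa$ is not Borel isomorphic to the Cantor cube $\{0,1\}^\kappa$, nor to any other zero-dimensional compact space. More generally, every Borel embedding of an uncountable product of separable metrizable spaces into a compact space is a topological embedding on some uncountable subproduct. It follows that two uncountable powers of metrizable compacta are Borel isomorphic if and only if each of them embeds topologically into the other. It also follows that the Borel type of an infinite compact group determines, and is determined by, the weight of the group and the weight of its identity component. All results are proved in ZFC.
\end{abstract}
\maketitle

\section{Introduction}

The {\em Borel sets} of a topological space are the elements of the $\sigma$-algebra generated by all its open sets. The {\em Baire sets} form the smallest $\sigma$-algebra that makes all continuous real-valued functions measurable. A function $f:X\to Y$ between topological spaces will be called
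\begin{itemize}
\item {\em Borel-measurable} if preimages of Borel sets under $f$ are Borel;
\item a {\em Borel embedding} if $f$ is injective and Borel-measurable, and $f[E]$ is Borel in $Y$ for every Borel set $E\subset X$;
\item a {\em Borel isomorphism} if $f$ is a surjective Borel embedding.
\end{itemize}
{\em Baire isomorphisms} are defined in the same way. The usual proof of the Cantor--Bernstein theorem shows that two spaces admitting Borel embeddings into each other are Borel isomorphic.

Compact spaces and groups are assumed to be Hausdorff, and a space is {\em non-degenerate} if it has at least two points. The {\em weight} $w(X)$ is the least \emph{infinite} cardinal $\lambda$ such that $X$ has a base of cardinality $\le\lambda$. We write $\II=[0,1]$, $2=\{0,1\}$ and $\IT=\IR/\IZ$.

The Borel classification of Polish spaces is given by a classical theorem of Kuratowski (see \cite[15.6]{Kechris}).

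\begin{theorem}[Kuratowski]\label{t:K}
Any two uncountable Polish spaces are Borel isomorphic.
\end{theorem}

Applying this theorem to countable blocks of coordinates, one sees that the powers $M^\kappa$ and $N^\kappa$ are \emph{Baire} isomorphic for any non-degenerate Polish spaces $M,N$ and any infinite cardinal $\kappa$. Baire isomorphisms of non-metrizable spaces were investigated by Choban \cite{Choban}, Shapiro \cite{Shapiro} and Chigogidze \cite{Chig}. In particular, Chigogidze proved that Baire isomorphisms of the first level preserve the covering dimension of compact spaces. For compact groups, Choksi \cite{Choksi} realized automorphisms of measure algebras by invertible point maps which are measurable for the completed measure. As for the Borel $\sigma$-algebra itself, Gao, Jackson and Kieftenbeld \cite{GJK} classified the ordinal spaces up to Borel isomorphism.

A Baire subset of $\II^\kappa$ depends on countably many coordinates, while an open subset need not. For this reason the coordinatewise argument does not apply to Borel sets, and it leaves the following problem unsettled.

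\begin{problem}\label{pr:main}
Let $\kappa$ be an uncountable cardinal. Are the cubes $\II^\kappa$ and $2^\kappa$ Borel isomorphic? Is every compact space Borel isomorphic to a zero-dimensional compact space?
\end{problem}

We know of no earlier answer to these questions, even under additional set-theoretic assumptions. We answer both in the negative by means of the following automatic continuity theorem, which is proved in Section~\ref{s:main}. The theorem puts no bound on the weight of $K$ or on the Borel class of $f$.

\begin{theorem}\label{t:main}
Let $X=\prod_{i\in I}X_i$ be a product of uncountably many non-degenerate separable metrizable spaces, and let $f:X\to K$ be a Borel embedding into a compact space $K$. Then there are an uncountable set $J\subset I$ and a point $u\in\prod_{i\in I\setminus J}X_i$ such that the subspace $\{u\}\times\prod_{i\in J}X_i$ of $X$ is compact and the restriction of $f$ to it is a topological embedding.
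\end{theorem}

\begin{corollary}\label{c:emb}
For a separable metrizable space $M$, the power $M^{\w_1}$ is Borel isomorphic to a Borel subset of a compact space $K$ if and only if $M$ is compact and $K$ contains a topological copy of $M^{\w_1}$.
\end{corollary}

In particular, for uncountable $\kappa$ neither $\IR^\kappa$ nor $\IN^\kappa$ is Borel isomorphic to a compact space. The next corollary settles Problem~\ref{pr:main} and shows that discarding a null set does not change the answer.

\begin{corollary}\label{c:cube}
Let $\kappa$ be uncountable. The cube $\II^\kappa$ admits no Borel embedding into a zero-dimensional compact space. The same holds for every Borel set $E\subset\II^\kappa$ of positive product Lebesgue measure.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{t:main}, because a zero-dimensional space contains no arc. By a theorem of Kakutani \cite{Kakutani}, Borel subsets of $\II^\kappa$ are measurable with respect to the completed product measure. Hence $E$ contains a non-empty set depending on countably many coordinates, and therefore a closed copy of $\II^\kappa$.
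\end{proof}

Theorem~\ref{t:main} yields two complete classifications, which are proved in Section~\ref{s:class}.

\begin{theorem}\label{t:powers}
For non-degenerate compact metrizable spaces $M,N$ and uncountable cardinals $\kappa,\lambda$, the following statements are equivalent:
\begin{enumerate}
\item the spaces $M^\kappa$ and $N^\lambda$ are Borel isomorphic;
\item $\kappa=\lambda$, the space $M$ embeds topologically into $N^\w$, and $N$ embeds topologically into $M^\w$;
\item each of the spaces $M^\kappa$, $N^\lambda$ embeds topologically into the other.
\end{enumerate}
\end{theorem}

For example, the $\kappa$-th powers of the doubleton, the arc and the pseudo-arc have three different Borel types, although they are Baire isomorphic.

The connected component of the identity in a topological group $G$ is denoted by $G_0$. By our convention, $w(G_0)=\w$ whenever $G_0$ is compact and metrizable, even if it is trivial.

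\begin{theorem}\label{t:groups}
Two infinite compact groups $G,H$ are Borel isomorphic as topological spaces if and only if $w(G)=w(H)$ and $w(G_0)=w(H_0)$.
\end{theorem}

Thus an infinite compact group is Borel isomorphic to a Cantor cube exactly when its identity component is metrizable. For $n\in\w$, the compact groups of weight $\w_n$ and of infinite cardinality fall into exactly $n+1$ Borel types, represented by the groups $\IT^{\w_k}\times(\IZ/2\IZ)^{\w_n}$ with $k\le n$.

Our results leave two natural questions open.

\begin{problem}
Suppose that $\II^\kappa$ admits a Borel embedding into a compact space $K$, where $\kappa>\w_1$. Does $K$ contain a topological copy of $\II^\kappa$?
\end{problem}

\begin{problem}
Is there an uncountable cardinal $\kappa$ for which $\IR^\kappa$ and $\IN^\kappa$ are Borel isomorphic?
\end{problem}

\begin{remark}
The proof of Theorem~\ref{t:main} is a diagonalization of length $\w_1$. On the face of it there are continuum many requirements to meet. The coloring behind Moore's L space \cite{Moore} reduces their number to $\w_1$, and this is why the Continuum Hypothesis is not needed. The same coloring allows us to treat target spaces of arbitrary weight.
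\end{remark}

\section{Borel sets in uncountable products}\label{s:Borel}

In this section $X=\prod_{i\in I}X_i$ is a product of non-empty separable metrizable spaces. For $A\subset I$ put $X_A=\prod_{i\in A}X_i$. A {\em stem} is an element $s\in X_A$, where the set $A=\dom(s)$ is at most countable. The set
$$\face{s}=\{x\in X:x\res\dom(s)=s\}$$
is called the {\em face} determined by $s$. Faces are non-empty and closed. The union of a countable chain of stems is a stem.

We say that a set $Z$ {\em decides} a set $E$ if $Z\subset E$ or $Z\cap E=\emptyset$. In any topological space, the sets decided by a fixed set $Z$ form a $\sigma$-algebra, and every Borel set lies in the $\sigma$-algebra generated by countably many open sets. This gives the following principle.
\begin{itemize}
\item[$(*)$] For every Borel set $E$ there are open sets $U_n$, $n\in\w$, such that any set deciding all $U_n$ also decides $E$.
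\end{itemize}

The first three lemmas are elementary and belong to a familiar circle of facts about the $G_\delta$-topology of a product. We prove them in the form in which they will be used.

\begin{lemma}\label{l:decide}
Let $E\subset X$ be a Borel set, $s$ be a stem, and $A\subset I\setminus\dom(s)$ be an at most countable set. Then there is a stem $t\supset s$ such that $\dom(t)\cap A=\emptyset$ and the face $\face{t\cup v}$ decides $E$ for every $v\in X_A$. In particular (for $A=\emptyset$), every stem has an extension whose face decides $E$.
\end{lemma}

\begin{proof}
Choose open sets $U_n$ for $E$ as in $(*)$, and fix a countable base of $X_A$. List in a sequence all pairs $(n,V)$, where $n\in\w$ and $V$ belongs to this base. We define stems $s=s_0\subset s_1\subset\cdots$ with domains disjoint from $A$. Let $(n,V)$ be the $k$-th pair. If some stem $s'\supset s_k$ with $\dom(s')\cap A=\emptyset$ satisfies
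$$\{x\in\face{s'}:x\res A\in V\}\subset U_n,$$
then let $s_{k+1}$ be such a stem. Otherwise let $s_{k+1}=s_k$. Put $t=\bigcup_k s_k$.

Suppose that $v\in X_A$ and that $\face{t\cup v}$ contains a point $x\in U_n$. There are a basic neighborhood $V$ of $v$ and a finite set $B\subset I\setminus A$ such that $U_n$ contains every $y\in X$ with $y\res A\in V$ and $y\res B=x\res B$. At the step $k$ devoted to $(n,V)$, the stem $s_k\cup(x\res B)$ was an admissible choice of $s'$. Therefore $\face{t\cup v}\subset U_n$. So $\face{t\cup v}$ decides all the sets $U_n$, and hence it decides $E$.
\end{proof}

\begin{lemma}\label{l:cover}
If a face $\face{s}$ is covered by Borel sets $E_\alpha$, $\alpha<\w_1$, then $\face{t}\subset E_\alpha$ for some $\alpha<\w_1$ and some stem $t\supset s$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{l:decide} allows us to construct an increasing sequence $(s_\alpha)_{\alpha<\w_1}$ of stems extending $s$ such that $\face{s_\alpha}\cap E_\alpha=\emptyset$. Any point of $X$ extending $\bigcup_\alpha s_\alpha$ lies in $\face{s}$ and in none of the sets $E_\alpha$.
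\end{proof}

\begin{lemma}\label{l:const}
For every Borel-measurable function $h:X\to Y$ into a Hausdorff space there are a set $A\subset I$ with $|A|\le w(Y)$ and a point $u\in X_A$ such that $h$ is constant on $\{u\}\times X_{I\setminus A}$.
\end{lemma}

\begin{proof}
Let $\lambda=w(Y)$ and let $\{V_\alpha:\alpha<\lambda\}$ be a base of $Y$. Define an increasing sequence of functions $u_\alpha\in X_{A_\alpha}$, $\alpha\le\lambda$, starting from $A_0=\emptyset$ and taking unions at limit steps. Given $u_\alpha$, apply Lemma~\ref{l:decide} to the product $\{u_\alpha\}\times X_{I\setminus A_\alpha}$. It gives $u_{\alpha+1}\supset u_\alpha$ such that $A_{\alpha+1}\setminus A_\alpha$ is at most countable and $\{u_{\alpha+1}\}\times X_{I\setminus A_{\alpha+1}}$ decides $h^{-1}[V_\alpha]$. Then $A=A_\lambda$ and $u=u_\lambda$ are as required.
\end{proof}

Next we shall find $\w_1$ faces, almost all of which decide any given Borel set. We need the following special case of Moore's oscillation theorem \cite[\S4]{Moore}. For a $k$-element set $a\subset\w_1$, its elements in increasing order are denoted by $a(0),\dots,a(k-1)$.

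\begin{theorem}[Moore]\label{t:Moore}
There is a function $\osc:\{(\alpha,\xi):\alpha<\xi<\w_1\}\to\w$ with the following property. Let $k,n\ge1$, let $\mathcal A$ be an uncountable family of pairwise disjoint $k$-element subsets of $\w_1$, and let $T\subset\w_1$ be uncountable. Then there are $a\in\mathcal A$ and ordinals $\xi_0,\dots,\xi_{n-1}\in T$ greater than $\max a$ such that
$$\osc(a(i),\xi_m)=\osc(a(i),\xi_0)+m\quad\mbox{for all $i<k$ and $m<n$.}$$
\end{theorem}

The passage from oscillations to colorings through Kronecker's theorem is also due to Moore \cite[\S5]{Moore}. We recall the short argument.

\begin{lemma}\label{l:color}
There is a function $c:\{(\alpha,\xi):\alpha<\xi<\w_1\}\to\w$ such that for any $k,\mathcal A,T$ as in Theorem~\ref{t:Moore} and any $\chi:k\to\w$ there are $a\in\mathcal A$ and $\xi\in T$ with $\max a<\xi$ and $c(a(i),\xi)=\chi(i)$ for all $i<k$.
\end{lemma}

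\begin{proof}
Choose elements $\theta_\alpha\in\IT$, $\alpha<\w_1$, that are linearly independent over $\IZ$, and pairwise disjoint non-empty open sets $W_j\subset\IT$, $j\in\w$. Let $c(\alpha,\xi)=j$ if $\osc(\alpha,\xi)\cdot\theta_\alpha\in W_j$, and let $c(\alpha,\xi)=0$ if there is no such $j$.

For $a\in\mathcal A$, the non-negative multiples of $\theta_a=(\theta_{a(i)})_{i<k}$ are dense in $\IT^k$ by Kronecker's theorem. By compactness there is $n_a\ge 1$ such that every $z\in\IT^k$ satisfies $z+m\theta_a\in\prod_{i<k}W_{\chi(i)}$ for some $m<n_a$. Passing to an uncountable subfamily of $\mathcal A$, we may assume that all $n_a$ are equal to one number $n$. Take $a$ and $\xi_0,\dots,\xi_{n-1}$ from Theorem~\ref{t:Moore}, and choose $m<n$ for the point $z=(\osc(a(i),\xi_0)\cdot\theta_{a(i)})_{i<k}$. Then $\xi=\xi_m$ works.
\end{proof}

The function $c$ is fixed for the rest of the paper. Suppose that $I=\w_1$. A family $(p_\xi)_{\xi<\w_1}$ of points of $X$ will be called a {\em Moore family} if every $X_\alpha$ contains a dense sequence $(d_{\alpha,j})_{j\in\w}$, possibly with repetitions, such that
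$$p_\xi(\alpha)=d_{\alpha,c(\alpha,\xi)}\quad\mbox{for all }\alpha<\xi<\w_1.$$
Moore families obviously exist. It will be important that the definition says nothing about the coordinates $p_\xi(\alpha)$ with $\alpha\ge\xi$.

The next proof adapts the $\Delta$-system argument by which HFC spaces and Moore's space are shown to be hereditarily Lindel\"of, see \cite{Juhasz}, \cite{Moore}.

\begin{lemma}\label{l:Moore}
Let $(p_\xi)_{\xi<\w_1}$ be a Moore family in $X=\prod_{\alpha<\w_1}X_\alpha$ and let $E\subset X$ be a Borel set. Then the face $\face{p_\xi\res\xi}$ decides $E$ for all but countably many $\xi<\w_1$.
\end{lemma}

\begin{proof}
By $(*)$ we may assume that $E$ is open. Suppose that the set $T$ of those $\xi$ for which $\face{p_\xi\res\xi}$ does not decide $E$ is uncountable. Fix a countable base in each factor. For every $\xi\in T$ choose a finite set $b_\xi\subset\w_1$ and basic open sets $V_{\xi,\alpha}\subset X_\alpha$, $\alpha\in b_\xi$, such that the box
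$$Q_\xi=\{x\in X:x(\alpha)\in V_{\xi,\alpha}\mbox{ for all }\alpha\in b_\xi\}$$
is contained in $E$ and meets $\face{p_\xi\res\xi}$. By the $\Delta$-system lemma and the pigeonhole principle, we can shrink $T$ to an uncountable set on which
\begin{itemize}
\item the sets $b_\xi$ form a $\Delta$-system with root $r$, and $r\subset\xi$;
\item for $\alpha\in r$ the set $V_{\xi,\alpha}=V_\alpha$ does not depend on $\xi$;
\item the sets $a_\xi=b_\xi\setminus r$ have the same cardinality $k$;
\item a single function $\chi:k\to\w$ satisfies $d_{a_\xi(i),\chi(i)}\in V_{\xi,a_\xi(i)}$ for all $\xi\in T$ and $i<k$.
\end{itemize}
Since $Q_\xi$ meets $\face{p_\xi\res\xi}$ and $r\subset\xi$, we have $p_\xi(\alpha)\in V_\alpha$ for all $\alpha\in r$ and $\xi\in T$.

If $k=0$, this already gives $\face{p_\xi\res\xi}\subset Q_\xi\subset E$ for $\xi\in T$. If $k>0$, Lemma~\ref{l:color} provides $\eta,\xi\in T$ such that $a_\eta\subset\xi$ and $c(a_\eta(i),\xi)=\chi(i)$ for all $i<k$. Then $b_\eta\subset\xi$ and $p_\xi(\alpha)\in V_{\eta,\alpha}$ for all $\alpha\in b_\eta$, so that $\face{p_\xi\res\xi}\subset Q_\eta\subset E$. Both cases contradict $\xi\in T$.
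\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

The restriction of a Borel embedding to a closed subspace is a Borel embedding. Fixing all coordinates outside a set of cardinality $\w_1$, we therefore reduce Theorem~\ref{t:main} to the case $I=\w_1$, which is Lemma~\ref{l:final} below.

Throughout this section $X=\prod_{i<\w_1}X_i$ is a product of non-degenerate separable metrizable spaces and $f:X\to K$ is a Borel embedding into a compact space. Bars denote closures in $K$.

\begin{lemma}\label{l:closure}
For every stem $s$ and every open set $U\subset K$ there is a stem $t\supset s$ such that $\overline{f[\face{t}]}$ decides $U$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:decide} we may assume that $\face{s}$ decides $f^{-1}[U]$. If $f[\face{s}]$ misses the open set $U$, then so does its closure. So assume that $f[\face{s}]\subset U$.

The face $\face{s}$ is itself a product of $\w_1$ separable metrizable spaces. Re-index its factors by $\w_1$ and take a Moore family $(p_\xi)_{\xi<\w_1}$ in it. For every $\xi$ choose an open set $O_\xi\subset K$ with $f(p_\xi)\in O_\xi\subset\overline{O_\xi}\subset U$. The set
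$$E=\face{s}\cap f^{-1}\Big[\bigcup_{\xi<\w_1}O_\xi\Big]$$
is Borel and contains every $p_\xi$. By Lemma~\ref{l:Moore} it contains $\face{s'}$ for some stem $s'\supset s$. By Lemma~\ref{l:cover} there are a stem $t\supset s'$ and an ordinal $\xi$ with $\face{t}\subset f^{-1}[O_\xi]$. Then $\overline{f[\face{t}]}\subset\overline{O_\xi}\subset U$.
\end{proof}

A stem $t$ will be called {\em good} if $\dom(t)$ is an ordinal and the set $f[\face{t}]$ is compact.

\begin{lemma}\label{l:good}
Every stem extends to a good stem.
\end{lemma}

\begin{proof}
Let $s$ be a stem. Choose open sets $U_n\subset K$ as in $(*)$ for the Borel set $f[\face{s}]$. Applying Lemma~\ref{l:closure} successively to $U_0,U_1,\dots$ and taking the union, we get a stem $s'\supset s$ such that $\overline{f[\face{s'}]}$ decides every $U_n$. Extending $s'$ further, we may assume that its domain is an ordinal. The set $\overline{f[\face{s'}]}$ decides $f[\face{s}]$ and meets it, so it is contained in $f[\face{s}]$.

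Iterate this step to obtain stems $s=s_0\subset s_1\subset\cdots$ such that $\dom(s_{n+1})$ is an ordinal and $\overline{f[\face{s_{n+1}}]}\subset f[\face{s_n}]$ for all $n$. Let $t=\bigcup_n s_n$. Since $f$ is injective, the set
$$f[\face{t}]=\bigcap_{n\in\w}f[\face{s_n}]=\bigcap_{n\in\w}\overline{f[\face{s_n}]}$$
is compact.
\end{proof}

Fix a point $o\in X$. For $\beta<\w_1$ consider the closed metrizable subspace
$$\Sigma_\beta=\{x\in X:x(i)=o(i)\mbox{ for all }i\ge\beta\}$$
of $X$. The following lemma is the main step of the proof.

\begin{lemma}\label{l:main}
There is a good stem $t$ such that $f[S]$ is closed in $K$ for every $\beta<\w_1$ and every closed set $S\subset\face{t}\cap\Sigma_\beta$.
\end{lemma}

\begin{proof}
Assume that no good stem has this property. We shall construct a closed set $F\subset X$ whose image is not Borel. Fix a function $e:\w_1\to\w_1$ such that $e(\alpha)\le\alpha$ for all $\alpha$ and $e^{-1}(\xi)$ is uncountable for every $\xi<\w_1$.

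\begin{claim}\label{cl:constr}
There exist a strictly increasing continuous sequence $(\delta_\alpha)_{\alpha<\w_1}$ of countable ordinals with $\delta_0=0$, non-empty closed sets $F_\alpha\subset X_{[\delta_\alpha,\delta_{\alpha+1})}$, a Moore family $(p_\xi)_{\xi<\w_1}$ in the product $F=\prod_{\alpha<\w_1}F_\alpha\subset X$, good stems $t_\alpha$, sets $S_\alpha\subset X$ and points $q_\alpha\in X$ such that for every $\alpha<\w_1$
\begin{enumerate}
\item[(a)] $\dom(t_\alpha)>\delta_\alpha$ and $p_{e(\alpha)}\in\face{t_\alpha}$;
\item[(b)] $S_\alpha\subset F\cap\face{t_\alpha}$;
\item[(c)] $q_\alpha\in\face{t_\alpha}\setminus F$ and $f(q_\alpha)\in\overline{f[S_\alpha]}$.
\end{enumerate}
\end{claim}

\begin{proof}
Write $B_\alpha=[\delta_\alpha,\delta_{\alpha+1})$. At step $\alpha$ of a recursion we define $t_\alpha$, $S_\alpha$, $q_\alpha$, $\delta_{\alpha+1}$, $F_\alpha$ and the restrictions $p_\xi\res B_\alpha\in F_\alpha$ for all $\xi<\w_1$. For limit $\alpha$ we put $\delta_\alpha=\sup_{\gamma<\alpha}\delta_\gamma$.

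At the beginning of step $\alpha$ the stem $p_{e(\alpha)}\res\delta_\alpha$ is known. Extend it by a value at the coordinate $\delta_\alpha$ different from $o(\delta_\alpha)$, and then use Lemma~\ref{l:good} to extend the result to a good stem $t_\alpha$. By our assumption there are $\beta<\w_1$ and a closed set $S_\alpha\subset\face{t_\alpha}\cap\Sigma_\beta$ such that $f[S_\alpha]$ is not closed. As $f[\face{t_\alpha}]$ is closed, there is a point $q_\alpha\in\face{t_\alpha}\setminus S_\alpha$ with $f(q_\alpha)\in\overline{f[S_\alpha]}$.

Some basic neighborhood of $q_\alpha$ misses $S_\alpha$. So we can choose a countable ordinal $\delta_{\alpha+1}\ge\max\{\beta,\dom(t_\alpha)\}$ such that $q_\alpha\res\delta_{\alpha+1}\ne x\res\delta_{\alpha+1}$ for all $x\in S_\alpha$. Put
$$F_\alpha=\{o\res B_\alpha\}\cup\{x\res B_\alpha:x\in S_\alpha\}.$$
This set is closed in $X_{B_\alpha}$, because $S_\alpha$ is closed and all its points have the same coordinates outside $B_\alpha$. Choose a dense sequence $(d_{\alpha,j})_{j\in\w}$ in $F_\alpha$ and a point $x_\alpha\in S_\alpha$, and let
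$$p_\xi\res B_\alpha=\begin{cases}
d_{\alpha,c(\alpha,\xi)}&\mbox{if $\xi>\alpha$},\\
x_\alpha\res B_\alpha&\mbox{if $\xi\le\alpha$}.
\end{cases}$$
This finishes the recursion. The blocks $B_\alpha$ partition $\w_1$, and $(p_\xi)_{\xi<\w_1}$ is a Moore family in $\prod_{\alpha<\w_1}F_\alpha$.

Since $e(\alpha)\le\alpha$, the point $p_{e(\alpha)}$ agrees with $x_\alpha\in\face{t_\alpha}$ below $\delta_{\alpha+1}$, which gives (a). Every point of $S_\alpha$ agrees with $p_{e(\alpha)}\in F$ on the blocks preceding $B_\alpha$, has its restriction to $B_\alpha$ in $F_\alpha$, and agrees with $o\in F$ on all later blocks. This gives (b). Finally, $q_\alpha$ agrees below $\delta_\alpha$ with every $x\in S_\alpha$, so $q_\alpha\res B_\alpha\ne x\res B_\alpha$ by the choice of $\delta_{\alpha+1}$. Also $q_\alpha(\delta_\alpha)=t_\alpha(\delta_\alpha)\ne o(\delta_\alpha)$. Hence $q_\alpha\res B_\alpha\notin F_\alpha$, which gives (c).
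\end{proof}

\begin{claim}\label{cl:nonBorel}
The set $f[F]$ is not Borel in $K$.
\end{claim}

\begin{proof}
Suppose it is, and choose open sets $U_n\subset K$ for it as in $(*)$. Apply Lemma~\ref{l:Moore} to the product $F=\prod_{\alpha<\w_1}F_\alpha$ and its Borel subsets $F\cap f^{-1}[U_n]$. We obtain $\xi<\w_1$ such that the set
$$P=F\cap\face{p_\xi\res\delta_\xi}$$
decides $f^{-1}[U_n]$ for every $n\in\w$.

By (a), the stems $t_\alpha$ with $\alpha\in e^{-1}(\xi)$ are initial segments of $p_\xi$, and their lengths are unbounded in $\w_1$. As these stems are good and $f$ is injective, the sets $f[\face{t_\alpha}]$, $\alpha\in e^{-1}(\xi)$, form a chain of compact sets with intersection $\{f(p_\xi)\}$. So every neighborhood of $f(p_\xi)$ contains $f[\face{t_\alpha}]$ for all sufficiently large $\alpha\in e^{-1}(\xi)$. Since there are only countably many sets $U_n$, we can fix $\alpha\in e^{-1}(\xi)$ such that $f[\face{t_\alpha}]\subset U_n$ whenever $f(p_\xi)\in U_n$.

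Let $n\in\w$. If $f(p_\xi)\in U_n$, then $f(q_\alpha)\in f[\face{t_\alpha}]\subset U_n$. If $f(p_\xi)\notin U_n$, then $f[P]\cap U_n=\emptyset$, because $p_\xi\in P$. Since $\alpha\ge e(\alpha)=\xi$, conditions (a) and (b) imply $S_\alpha\subset P$. Thus the open set $U_n$ misses $\overline{f[S_\alpha]}$, and $f(q_\alpha)\notin U_n$ by (c).

We have shown that the set $\{f(p_\xi),f(q_\alpha)\}$ decides every $U_n$. Hence it decides $f[F]$. This is impossible, since $p_\xi\in F$, $q_\alpha\notin F$ and $f$ is injective.
\end{proof}

The set $F$ is closed in $X$, so Claim~\ref{cl:nonBorel} contradicts the assumption that $f$ is a Borel embedding.
\end{proof}

In the last step we use two classical facts on $\Sigma$-products of compact metrizable spaces. Such a $\Sigma$-product is a Fr\'echet--Urysohn space (Noble \cite{Noble}), and its \v Cech--Stone compactification is the whole product (Glicksberg \cite{Glicksberg}).

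\begin{lemma}\label{l:final}
There are an uncountable set $J\subset\w_1$ and a point $u\in X_{\w_1\setminus J}$ such that $X_J$ is compact and the restriction of $f$ to $\{u\}\times X_J$ is a topological embedding.
\end{lemma}

\begin{proof}
Take the stem $t$ from Lemma~\ref{l:main}, and put $\delta=\dom(t)$ and $Z=\face{t}$. For $\delta\le\beta<\w_1$ the set $f[Z\cap\Sigma_\beta]$ is compact and the bijection $f^{-1}:f[Z\cap\Sigma_\beta]\to Z\cap\Sigma_\beta$ is continuous. So this bijection is a homeomorphism. It follows that $X_i$ is compact for all $i\ge\delta$ and that $f$ is continuous on each set $Z\cap\Sigma_\beta$.

The union $\Sigma=\bigcup_{\beta<\w_1}(Z\cap\Sigma_\beta)$ is a $\Sigma$-product in the compact product $Z$. Every countable subset of $\Sigma$ lies in some $\Sigma_\beta$. Hence $f\res\Sigma$ is sequentially continuous, and therefore continuous. As $f[Z]$ is compact, $f\res\Sigma$ extends to a continuous map $g:Z\to f[Z]$. The function $h=f^{-1}\circ g:Z\to Z$ is Borel-measurable and is the identity on $\Sigma$. Since the factors are separable and metrizable, the sets
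$$N_\alpha=\{x\in Z:h(x)(\alpha)\ne x(\alpha)\},\qquad\alpha<\w_1,$$
are Borel. They miss $\Sigma$, whereas $\face{s}$ meets $\Sigma$ for every stem $s\supset t$. So no $N_\alpha$ contains such a face.

By recursion on $\alpha<\w_1$ we choose distinct indices $j_\alpha$ and an increasing sequence of stems $s_\alpha\supset t$, keeping all the chosen indices outside the domains of all the chosen stems. At step $\alpha$ let $s=t\cup\bigcup_{\gamma<\alpha}s_\gamma$ and pick $j_\alpha\notin\dom(s)\cup\{j_\gamma:\gamma<\alpha\}$. Apply Lemma~\ref{l:decide} to $N_\alpha$, $s$ and $A=\{j_\gamma:\gamma\le\alpha\}$. We get a stem $s_\alpha\supset s$ with $\dom(s_\alpha)\cap A=\emptyset$ such that all the faces $\face{s_\alpha\cup v}$, $v\in X_A$, decide $N_\alpha$. None of them is contained in $N_\alpha$, so $\face{s_\alpha}\cap N_\alpha=\emptyset$.

Let $J=\{j_\alpha:\alpha<\w_1\}$ and extend $\bigcup_\alpha s_\alpha$ to a point $u\in X_{\w_1\setminus J}$. The compact set $\{u\}\times X_J\subset Z$ misses every $N_\alpha$. On this set $h$ is the identity, which means that $f=g$ there. Thus $f$ is continuous and injective on $\{u\}\times X_J$, and hence is a topological embedding of this set.
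\end{proof}

\section{Borel types of uncountable powers and of compact groups}\label{s:class}

In this section we derive the two classifications from Theorem~\ref{t:main}. The cardinal invariants are handled by the following lemma.

\begin{lemma}\label{l:card}
Let $\kappa,\lambda,\mu$ be infinite cardinals.
\begin{enumerate}
\item If $2^\kappa$ admits a Borel embedding into a compact space $K$, then $\kappa\le w(K)$.
\item If $\II^\lambda$ admits a Borel embedding into $\II^\mu\times 2^\kappa$, then $\lambda\le\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\kappa>w(K)$, then by Lemma~\ref{l:const} no Borel-measurable function $2^\kappa\to K$ is injective.

(2) Suppose that $\lambda>\mu$ and that $f:\II^\lambda\to\II^\mu\times2^\kappa$ is a Borel embedding. By Lemma~\ref{l:const}, the $\II^\mu$-component of $f$ takes a constant value $y$ on a set $\{u\}\times\II^{\lambda\setminus A}$ with $|A|\le\mu$. The restriction of $f$ to this set is a Borel embedding of an uncountable power of $\II$ into the zero-dimensional compact space $\{y\}\times2^\kappa$. This contradicts Corollary~\ref{c:cube}.
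\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:powers}]
$(1)\Ra(2)$ The space $M^\kappa$ contains a copy of $2^\kappa$, so $\kappa\le w(N^\lambda)=\lambda$ by Lemma~\ref{l:card}(1). By Theorem~\ref{t:main}, the space $N^\lambda$ contains a topological copy $M'$ of $M$. The complement of the diagonal in $M'\times M'$ is Lindel\"of, so countably many coordinates separate the points of $M'$. The projection onto these coordinates embeds the compact space $M'$ into $N^\w$. The remaining assertions follow by symmetry.

$(2)\Ra(3)$ An embedding of $M$ into $N^\w$ induces an embedding of $M^\kappa$ into $(N^\w)^\kappa$, which is homeomorphic to $N^\kappa$. The same holds with $M$ and $N$ interchanged.

$(3)\Ra(1)$ A topological embedding between compact spaces is a Borel embedding, so the Cantor--Bernstein argument applies.
\end{proof}

We shall use three known facts about an arbitrary compact group $G$. The first two can be found in \cite[Chapter~10]{HM}. For the third see \cite{HM2} and \cite[Chapter~9]{HM}.
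\begin{itemize}
\item[(G1)] The space $G$ is homeomorphic to $G_0\times(G/G_0)$.
\item[(G2)] The space $G/G_0$ is finite or homeomorphic to a Cantor cube.
\item[(G3)] If $w(G_0)$ is uncountable, then $G_0$ contains a topological copy of $\II^{w(G_0)}$.
\end{itemize}

\begin{lemma}\label{l:model}
Every infinite compact group $G$ is Borel isomorphic to $\II^{w(G_0)}\times2^{w(G)}$.
\end{lemma}

\begin{proof}
Put $\lambda=w(G_0)$ and $\kappa=w(G)$, so that $\lambda\le\kappa$. An infinite compact group is uncountable, so for $\kappa=\w$ the lemma follows from Theorem~\ref{t:K}. Assume that $\kappa>\w$. By (G1) and (G2), the space $G$ embeds topologically into $\II^\lambda\times2^\kappa$, and it is homeomorphic to $G_0\times2^\kappa$ if $\lambda<\kappa$.

Suppose first that $\lambda>\w$. If $\lambda<\kappa$, then $G$ contains a copy of $\II^\lambda\times2^\kappa$ by (G3). If $\lambda=\kappa$, the same is true, because then $\II^\lambda\times2^\kappa$ embeds into $\II^\lambda$. In both cases the Cantor--Bernstein argument finishes the proof.

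Now let $\lambda=\w$. Then $G$ is homeomorphic to $(G_0\times2^\w)\times2^\kappa$, and Theorem~\ref{t:K} gives a Borel isomorphism $\varphi:G_0\times2^\w\to\II^\w$. In the product of a second-countable space with an arbitrary space, every open set is a countable union of open rectangles. Therefore both $\varphi\times\mathrm{id}_{2^\kappa}$ and its inverse are Borel-measurable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:groups}]
If $w(G)=w(H)$ and $w(G_0)=w(H_0)$, then $G$ and $H$ are Borel isomorphic by Lemma~\ref{l:model}. Conversely, suppose that $G$ and $H$ are Borel isomorphic. By Lemma~\ref{l:model}, both $2^{w(G)}$ and $\II^{w(G_0)}$ admit Borel embeddings into $\II^{w(H_0)}\times2^{w(H)}$. Lemma~\ref{l:card} gives $w(G)\le w(H)$ and $w(G_0)\le w(H_0)$. The reverse inequalities follow by symmetry.
\end{proof}

\end{document}
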